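\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathcal D}

\begin{document}
\title{On the range of harmonic maps in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2019 Llorente proved that the range of a nonconstant harmonic map of the plane into itself has two opposite asymptotic directions, a fact which contains Picard's theorem. We extend this to harmonic maps $\R^n\to\R^m$ whenever $m\le3$ or $n=2$. For polynomial maps we show that it holds exactly when $m\le4$ or $n=2$. We also obtain, for each $n$, the sharp substitute valid for all $m$, and we determine all possible sets of asymptotic directions when $m=2$.
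\end{abstract}

\section{Introduction and main results}

An entire function $g$ that omits $0$ and $1$ gives rise to the pair of harmonic functions $(\log|g|,\log|g-1|)$, whose values stay close to three half-lines. Lewis \cite{L} proved Picard's theorem by showing that any harmonic pair with this property is constant; see \cite{E} for a related approach to holomorphic curves. Llorente \cite{Ll} then found that all that matters is that no two of the half-lines are opposite.

Throughout the paper $n\ge2$, and a map $f:\R^n\to\R^m$ is called \emph{harmonic} if its components are harmonic functions.

\begin{defn}
A point $\xi\in\Sp^{m-1}$ is an \emph{asymptotic direction} of $f$ if $|f(x_j)|\to\infty$ and $f(x_j)/|f(x_j)|\to\xi$ for some sequence $x_j\in\R^n$. We write $\D_f$ for the set of these directions.
\end{defn}

\begin{theorem*}[Llorente]
If $f:\R^2\to\R^2$ is harmonic and nonconstant, then $\D_f$ contains a pair of antipodal points.
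\end{theorem*}

The proof in \cite{Ll} uses the structure of planar nodal sets in the domain and the order of the directions in the target. We know of no earlier extension of the theorem to other dimensions. The classical Veronese map shows that some restriction is needed.

\begin{example}\label{ver}
Identify $\R^5$ with the symmetric $3\times3$ matrices of trace zero, and let $f(x)=xx^T-\frac13|x|^2I$ for $x\in\R^3$. This map is harmonic and homogeneous. For unit vectors $x,y$ we have $f(x)\cdot f(y)=(x\cdot y)^2-\frac13$. Hence $\xi\cdot\eta\ge-\frac12$ for all $\xi,\eta\in\D_f$. Adding idle variables and zero components, we get a polynomial map without antipodal directions for every $n\ge3$ and $m\ge5$.
\end{example}

Our first result enlarges both the domain and the target in Llorente's theorem.

\begin{theorem}\label{t1}
Let $f:\R^n\to\R^m$ be harmonic and nonconstant. If $m\le3$ or $n=2$, then $\D_f$ contains a pair of antipodal points.
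\end{theorem}

For instance, if $H$ is a homogeneous polynomial of odd degree $d$ on $\R^3$, then a harmonic map $f:\R^n\to\R^3$ with $H(f)\ge|f|^d-C$ is constant. The case $m=3$ has a feature that is absent when $m=2$: a connected set of directions can avoid its antipodal image without lying in a hemisphere. The directions of the curve $(\cos\theta,\sin\theta,\frac12+\cos3\theta)$ form such a set.

For polynomials we can go one dimension further, which gives the exact range.

\begin{theorem}\label{t2}
The set $\D_f$ contains a pair of antipodal points for every nonconstant harmonic polynomial map $f:\R^n\to\R^m$ if and only if $m\le4$ or $n=2$.
\end{theorem}

One case remains undecided: that of nonpolynomial maps $\R^n\to\R^4$ with $n\ge3$. We comment on it at the end of Section \ref{s6}.

When antipodal directions need not exist, one can ask how far apart two directions must be. Let $\Omega(t)$ be the mean of $\cos(t\theta_1)$ over $\theta\in\Sp^{n-2}$, that is,
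\[
\Omega(t)=\Gamma(\nu+1)(2/t)^{\nu}J_\nu(t),\qquad \nu=\frac{n-3}2,
\]
and put $c_n=-\min\Omega>0$. Thus $c_2=1$, $c_3=0.4027\ldots$ and $c_4=0.2172\ldots$

\begin{theorem}\label{t3}
For every $m$ and every nonconstant harmonic map $f:\R^n\to\R^m$ there are $\xi,\eta\in\D_f$ with $\xi\cdot\eta\le-c_n$. The constant $c_n$ cannot be replaced by a larger one depending only on $n$.
\end{theorem}

Our last result describes $\D_f$ completely for maps into the plane. When $n=2$, the necessity of the condition is the content of Theorems 1.1 and 1.2 of \cite{Ll}.

\begin{theorem}\label{t4}
A closed set $E\subset\Sp^1$ equals $\D_f$ for some nonconstant harmonic map $f:\R^n\to\R^2$ if and only if it contains a pair $\{\xi,-\xi\}$ such that either $E=\{\xi,-\xi\}$ or $E$ meets both components of $\Sp^1\setminus\{\xi,-\xi\}$.
\end{theorem}

Instead of rescaling near zeros, as in \cite{L,Ll}, we rescale near points of maximum modulus, in the spirit of Wiman--Valiron theory \cite{H}. This reduces the problem to one about eigenfunctions of the Laplacian. For $m=3$ we conclude with a version of Frankel's principle \cite{F} that minimal hypersurfaces in a sphere must meet. For $m=4$ we use a Gauss linking integral with nonnegative integrand. Such integrals appear in the work of Kuperberg \cite{K}, and ours is a smooth relative of the fan displacement rule \cite{FS}. Linking with the antipodal image was used for graphs by Lov\'asz and Schrijver \cite{LS}, and recently for flat tori in $\Sp^3$ by Enomoto, Kitagawa and Umehara \cite{EKU}. The vanishing of first cohomology enters as it does in Gichev's theorem on common zeros of eigenfunctions \cite{G}.

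Section \ref{s2} collects elementary facts, Section \ref{s3} contains the lemma of Frankel type, and Section \ref{s4} carries out the rescaling. The four theorems are proved, in order, in Sections \ref{s5}--\ref{s8}.

\section{Basic facts about directions and eigenmaps}\label{s2}

The set $\D_f$ is compact, and
\begin{equation}\label{lim}
\varepsilon_j\to0^+,\quad\varepsilon_jf(x_j)\to w\ne0\quad\Longrightarrow\quad w/|w|\in\D_f.
\end{equation}
For a map $\Phi$ with values in $\R^m$, let $E(\Phi)$ be the closure of $\{\Phi(x)/|\Phi(x)|:\Phi(x)\ne0\}$. If $P$ is a homogeneous polynomial map of positive degree, then $\D_P=E(P)$.

\begin{defn}
Let $\Sigma$ be $\Sp^{n-1}$ or $\R^{n-1}$. An \emph{eigenmap} is a bounded smooth map $\Phi:\Sigma\to\R^m$, $\Phi\not\equiv0$, with $\Delta\Phi=-\lambda\Phi$ for some $\lambda>0$. On $\R^{n-1}$ we always take $\lambda=1$.
\end{defn}

We do not require $|\Phi|$ to be constant. Eigenmaps are real analytic, and those on $\Sp^{n-1}$ are the restrictions of the nonzero homogeneous harmonic polynomial maps of positive degree. The equation gives
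\begin{equation}\label{div}
\operatorname{div}J_{ij}=0,\qquad\text{where } J_{ij}=\Phi_i\nabla\Phi_j-\Phi_j\nabla\Phi_i .
\end{equation}
If $\Delta\psi=-\psi$ near the ball $\{|x|\le t\}\subset\R^{n-1}$, the rotational average of $\psi$ is a smooth radial solution. Therefore
\begin{equation}\label{mean}
\text{the mean of $\psi$ over $\{|x|=t\}$ is }\Omega(t)\psi(0).
\end{equation}
We fix $t_n>0$ with $\Omega(t_n)=-c_n$ and put $\rho=2t_n$. Balls are denoted by $B(x,r)$, and $B_r=B(0,r)$.

\begin{prop}\label{basic}
\begin{enumerate}
\item[a)] If $n=2$ and $\Phi$ is an eigenmap, then $E(\Phi)=-E(\Phi)$.
\item[b)] A real analytic map $\Psi$ from a connected manifold to $\R^m$ with $\Psi\wedge d\Psi\equiv0$ has the form $\psi\xi$, where $\psi$ is scalar and $\xi$ is a fixed unit vector.
\item[c)] A real solution $\psi\not\equiv0$ of $\Delta\psi=-\psi$ in $B_\rho\subset\R^{n-1}$ takes both signs.
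\end{enumerate}
\end{prop}

\begin{proof}
In a), $\Sigma$ has dimension one and $\Phi(t+\pi/\sqrt\lambda)=-\Phi(t)$. In b), $\Psi/|\Psi|$ equals a constant $\xi$ on any small ball where $\Psi\ne0$, so the components orthogonal to $\xi$ vanish identically. In c), if $\psi\ge0$, then $\psi$ is superharmonic and hence $\psi(0)>0$. This contradicts \eqref{mean} with $t=t_n$. The same applies to $-\psi$.
\end{proof}

\section{A lemma on the two-sphere}\label{s3}

Let $N=\{(p,v)\in\Sp^2\times\Sp^2:p\cdot v=0\}$ be the unit tangent bundle of $\Sp^2$. The measures in the next lemma generalize balanced networks of great circle arcs. Its proof uses the classical correspondence between such networks and convex bodies.

\begin{lemma}\label{frankel}
Let $\mu\ne0$ be a finite positive Borel measure on $N$ such that
\begin{equation}\label{bal}
\int_N(\nabla\varphi(p)\cdot v)\;p\times v\;d\mu(p,v)=0\qquad\text{for all }\varphi\in C^\infty(\Sp^2).
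\end{equation}
Then the image $E$ of $\operatorname{supp}\mu$ under $(p,v)\mapsto p$ contains a pair of antipodal points.
\end{lemma}

\begin{proof}
Suppose not. Then $E$ has an open neighbourhood with no antipodal pair. Let $U$ be a component of it that meets $E$. The set $E\cap U$ is compact. Multiplying $\varphi$ by a cutoff function, we see that the part of $\mu$ lying over $U$ satisfies \eqref{bal}. So we may assume that $E\subset U$.

The group $SO(3)$ acts simply transitively on $N$ and preserves \eqref{bal}. After averaging $\mu$ over small rotations with a smooth weight, we may also assume that $\mu$ has a smooth density. Define a smooth matrix function $S$ on $\Sp^2$ by
\[
\int_{\Sp^2}\varphi\,S\,dp=\int_N\varphi(p)\,(p\times v)(p\times v)^T\,d\mu .
\]
Then $S(p)$ is symmetric and positive semidefinite, $S(p)p=0$, $S\not\equiv0$, and $S=0$ outside $U$. Since $(p\times v)\cdot(p\times\nabla\varphi)=v\cdot\nabla\varphi$, condition \eqref{bal} reads
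\[
\int_{\Sp^2}S(p)\,(p\times\nabla\varphi)\,dp=0 .
\]
In other words, each row of $S$, viewed as a $1$-form $\alpha$ on $\Sp^2$, satisfies $\int d\varphi\wedge\alpha=0$ for all $\varphi$, and so is closed. Hence $S=dW$ for some smooth $W:\Sp^2\to\R^3$. The open set $-U$ is connected and disjoint from $U$, so we can arrange that $W=0$ on $-U$.

Extend $W$ to $\R^3\setminus\{0\}$ as a homogeneous map of degree $0$. Then $DW(y)=S(y/|y|)/|y|$. Put $h(y)=W(y)\cdot y$ and $h(0)=0$. As $DW(y)$ is symmetric and annihilates $y$, we have $\nabla h=W$ and $D^2h=DW\ge0$. Thus $h$ is convex on every segment that misses the origin and, by continuity, on $\R^3$. Both $h$ and $\nabla h$ vanish on $-U$. Therefore $h\ge0$, and $\{h=0\}$ is a closed convex cone containing $-U$.

This cone is not all of $\R^3$, because $S\not\equiv0$. So it lies in a closed half-space, and the open set $U$ lies in an open hemisphere $\{p\cdot e>0\}$. On the other hand, $\operatorname{tr}S=\Delta_{\Sp^2}h+2h$ on $\Sp^2$, and $\Delta_{\Sp^2}+2$ annihilates linear functions. This gives the contradiction
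\[
0<\int_{\Sp^2}(p\cdot e)\operatorname{tr}S\,dp=0.\qedhere
\]
\end{proof}

\section{Rescaling at points of maximum modulus}\label{s4}

\begin{prop}\label{resc}
For every nonconstant harmonic map $f:\R^n\to\R^m$ there is an eigenmap $\Phi:\Sigma\to\R^m$ such that $E(\Phi)\subset\D_f$ and $|\Phi|$ attains its supremum. If $f$ is a polynomial, we can take $\Sigma=\Sp^{n-1}$.
\end{prop}

\begin{proof}
If $f$ is a polynomial of degree $d$, take for $\Phi$ the restriction to $\Sp^{n-1}$ of $\lim_{r\to\infty}r^{-d}f(rx)$, and use \eqref{lim}.

Assume that $f$ is not a polynomial. The function $M(r)=\max_{|x|=r}|f|$ is continuous and strictly increasing, and the Cauchy estimates give $\log M(r)/\log r\to\infty$. For $L\ge L_0$, with $L_0>0$ large, define $s(L)>0$ by $M(e^{s(L)})=e^L$. Then $s$ is continuous, $s(L)\to\infty$ and $s(L)=o(L)$.

For $b>0$ let $L_b$ minimize $s(L)+b/L$ on $[L_0,\infty)$. Comparison with $L=\sqrt b/\delta$, for any fixed $\delta>0$, shows that the minimum is $o(\sqrt b)$ as $b\to\infty$. Hence $b/L_b=o(\sqrt b)$, so that
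\[
\tau_b:=b/L_b^2\to0,\qquad L_b\to\infty .
\]
By minimality, uniformly for bounded real $t$,
\begin{equation}\label{touch}
s(L_b+t)-s(L_b)\ge\frac b{L_b}-\frac b{L_b+t}=\tau_b\,(t+o(1)).
\end{equation}
Let $r_b=e^{s(L_b)}$, choose a rotation $O_b$ with $|f(r_bO_be_n)|=e^{L_b}$, and set
\[
F_b(x)=e^{-L_b}f\big(r_bO_b(e_n+\tau_bx)\big).
\]
These maps are harmonic and $|F_b(0)|=1$. Fix $\varepsilon>0$ and let $x$ range over a compact set. For large $b$, \eqref{touch} gives
\[
\log\big|r_b(e_n+\tau_bx)\big|=s(L_b)+\tau_b(x_n+o(1))\le s(L_b+x_n+\varepsilon),
\]
whence $|F_b(x)|\le e^{x_n+\varepsilon}$. Along a sequence $b\to\infty$, the maps $F_b$ therefore converge locally uniformly to a harmonic map $F$ with $|F(0)|=1$ and $|F(x)|\le e^{x_n}$. By \eqref{lim}, $E(F)\subset\D_f$.

The bounded map $\Phi=e^{-x_n}F$ satisfies $\Delta\Phi+2\partial_n\Phi+\Phi=0$. Its Fourier transform is supported where $1-|\zeta|^2+2i\zeta_n=0$, which is a compact subset of $\{\zeta_n=0\}$. It is therefore annihilated by a power of $\zeta_n$. Thus $\Phi$ is a polynomial in $x_n$ and, being bounded, does not depend on $x_n$. So $\Phi$ is an eigenmap on $\R^{n-1}$, with $|\Phi|\le|\Phi(0)|=1$ and $E(\Phi)=E(F)$.
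\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s5}

The case $n=2$ follows from Propositions \ref{resc} and \ref{basic} a). When $m\le3$ we may add zero components, so it suffices to prove the next statement.

\begin{prop}\label{three}
For every eigenmap $\Phi:\Sigma\to\R^3$, the set $E(\Phi)$ contains a pair of antipodal points.
\end{prop}

\begin{proof}
Assume that it does not. On $\{\Phi\ne0\}$ put $g=\Phi/|\Phi|$ and $q=|\Phi|^2|\nabla g|^2$, and put $q=0$ elsewhere. Let $\partial_a$ be a measurable orthonormal frame on $\Sigma$. Then
\[
q\le|\nabla\Phi|^2,\qquad \Phi\times\partial_a\Phi=|\Phi|^2\,g\times\partial_ag,\qquad \sum_a|\Phi\times\partial_a\Phi|^2=|\Phi|^2q .
\]
For $0\le\chi\in C_c^\infty(\Sigma)$ define a measure $\mu_\chi$ on $N$ by
\[
\int_NH\,d\mu_\chi=\sum_a\int_{\{\Phi\ne0,\ \partial_ag\ne0\}}\chi\,|\Phi|^2|\partial_ag|^2\,H\Big(g,\frac{\partial_ag}{|\partial_ag|}\Big).
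\]
Its mass is $\int\chi q$, and its support lies over $E(\Phi)$. We claim that
\begin{equation}\label{parts}
\int_N(\nabla\varphi(p)\cdot v)\,p\times v\,d\mu_\chi=-\sum_a\int_{\{\Phi\ne0\}}\varphi(g)\,\partial_a\chi\;\Phi\times\partial_a\Phi .
\end{equation}
To see this, test \eqref{div} with $\chi\,\varphi(g)\,\kappa(|\Phi|/\varepsilon)$, where $\kappa$ is smooth, $\kappa=0$ on $[0,1]$ and $\kappa=1$ on $[2,\infty)$. The term containing $\kappa'$ is at most a constant times the integral of $|\nabla\Phi|^2$ over $\operatorname{supp}\chi\cap\{0<|\Phi|\le2\varepsilon\}$, and so tends to $0$ with $\varepsilon$. The other two terms give \eqref{parts} by dominated convergence.

\medskip
\noindent\emph{The case $\Sigma=\Sp^{n-1}$.} Take $\chi=1$. By \eqref{parts} and Lemma \ref{frankel}, $\mu_\chi=0$, so $q\equiv0$. Proposition \ref{basic} b) gives $\Phi=\psi\xi$. Since $\psi$ has mean zero, $\pm\xi\in E(\Phi)$, a contradiction.

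\medskip
\noindent\emph{The case $\Sigma=\R^{n-1}$.} We first show that there is a constant $C$ such that
\begin{equation}\label{local}
\int_{B(x,\rho)}|\Phi|^2\le2^{-n}\int_{B(x,2\rho)}|\Phi|^2+C\int_{B(x,\rho)}q\qquad\text{for all }x.
\end{equation}
Otherwise there are positive multiples $\Psi_j$ of translates of $\Phi$, with associated functions $q_j$, such that
\[
\int_{B_\rho}|\Psi_j|^2=1,\qquad\int_{B_{2\rho}}|\Psi_j|^2\le2^n,\qquad\int_{B_\rho}q_j\to0 .
\]
By interior estimates, a subsequence converges in $C^2(\overline{B_\rho})$ to a solution $\Psi\not\equiv0$ of $\Delta\Psi=-\Psi$ with $\Psi\wedge d\Psi=0$. By Proposition \ref{basic}, $\Psi=\psi\xi$ and $\psi$ takes both signs. Hence $\pm\xi\in E(\Psi)\subset E(\Phi)$, contrary to our assumption. This proves \eqref{local}.

Let $A(R)=\int_{B_R}|\Phi|^2$. Integrating \eqref{local} over $x\in B_{R+\rho}$ and dividing by $|B_\rho|$, we get
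\begin{equation}\label{global}
A(R)\le\tfrac12A(R+3\rho)+C\int_{B_{R+2\rho}}q .
\end{equation}
The function $A$ is positive, increasing and $O(R^{n-1})$. So there are $R_j\to\infty$ with $A(R_j+4\rho)/A(R_j)\to1$. Caccioppoli's inequality then gives
\begin{equation}\label{cacc}
\int_{B_{R_j+3\rho}}|\nabla\Phi|^2=O(A(R_j)).
\end{equation}
Choose $0\le\chi_j\le1$ supported in $B_{R_j+3\rho}$, equal to $1$ on $B_{R_j+2\rho}$, and with uniformly bounded gradients. By \eqref{global} and \eqref{cacc}, for large $j$ the masses of $\mu_{\chi_j}/A(R_j)$ lie between two positive constants. As $N$ is compact, a subsequence converges weakly to a measure $\mu\ne0$ whose support lies over $E(\Phi)$. By the Cauchy--Schwarz inequality and \eqref{cacc}, the right side of \eqref{parts} with $\chi=\chi_j$ is
\[
O\Big(\big(A(R_j+3\rho)-A(R_j)\big)^{1/2}A(R_j)^{1/2}\Big)=o(A(R_j)).
\]
Thus $\mu$ satisfies \eqref{bal}, which contradicts Lemma \ref{frankel}.
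\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s6}

In view of Example \ref{ver}, Theorem \ref{t1} and Proposition \ref{resc}, it remains to show that $E(\Phi)$ contains an antipodal pair for every eigenmap $\Phi:\Sp^{n-1}\to\R^4$. The following lemma expresses the fact that cycles coming from $\Sp^{n-1}$ cannot link antipodal images of such cycles.

\begin{lemma}\label{link}
Let $\Sigma=\Sp^{n-1}$ with $n\ge3$. Let $\Phi:\Sigma\to\R^4\setminus\{0\}$ be smooth, and suppose that $E(\Phi)$ has no antipodal pair. For $X\in T_x\Sigma$ and $Y\in T_y\Sigma$ put
\[
D(X,Y)=\det\big(\Phi(x),d\Phi(X),\Phi(y),d\Phi(Y)\big).
\]
Then there is a smooth function $k>0$ on $\Sigma\times\Sigma$ such that
\begin{equation}\label{zero}
\int_\Sigma\int_\Sigma k(x,y)\,D(X(x),Y(y))\,dx\,dy=0
\end{equation}
for all smooth divergence free vector fields $X$ and $Y$.
\end{lemma}

\begin{proof}
By hypothesis, $G(t,x,y)=(1-t)\Phi(x)+t\Phi(y)$ does not vanish on $[0,1]\times\Sigma\times\Sigma$. The $3$-form $\sigma_w=|w|^{-4}\det(w,\cdot,\cdot,\cdot)$ is closed on $\R^4\setminus\{0\}$. Consider the $2$-form
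\[
\eta=\int_0^1\iota_{\partial_t}G^*\sigma\,dt=\eta^{2,0}+\eta^{1,1}+\eta^{0,2}
\]
on $\Sigma\times\Sigma$, split according to its degrees in $x$ and $y$. Since $G\wedge\partial_tG=\Phi(x)\wedge\Phi(y)$, we have
\[
\eta^{1,1}(X,Y)=-k(x,y)D(X,Y),\qquad k=\int_0^1\frac{t(1-t)}{|G|^4}\,dt>0 .
\]
By the homotopy formula, $d\eta$ is the difference of the pullbacks of $\sigma$ by $\Phi(y)$ and by $\Phi(x)$. These have types $(0,3)$ and $(3,0)$. Hence the part of type $(2,1)$ vanishes:
\[
d_x\eta^{1,1}+d_y\eta^{2,0}=0 .
\]
Evaluate this on $(X_1,X_2,Y(y))$, with $X_1,X_2\in T_x\Sigma$ fixed, and integrate in $y$. The second term is the derivative along $Y$ of a function of $y$, so its integral is zero. It follows that $\beta=\int_\Sigma\eta^{1,1}(\cdot,Y(y))\,dy$ is a closed $1$-form on $\Sigma$. It is exact because $n\ge3$. As $X$ is divergence free, $\int_\Sigma\beta(X)\,dx=0$, which is \eqref{zero}.
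\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We use induction on $n$, starting from Proposition \ref{basic} a). Let $n\ge3$, and let $\Phi$ be the restriction to $\Sp^{n-1}$ of a nonzero homogeneous harmonic polynomial map $P:\R^n\to\R^4$ of degree $d\ge1$. Suppose that $E(\Phi)$ has no antipodal pair.

We first exclude zeros. Assume that $P(x_0)=0$ with $|x_0|=1$. Let $Q$ be the lowest nonzero homogeneous part of $y\mapsto P(x_0+y)$, of degree $l\ge1$. Then $Q$ is harmonic. Since $t^{-l}P(x_0+ty)\to Q(y)$ as $t\to0^+$, we have $E(Q)\subset E(\Phi)$. In Euler's identity
\[
(x_0+y)\cdot\nabla P(x_0+y)=d\cdot P(x_0+y),
\]
the terms of degree $l-1$ give $x_0\cdot\nabla Q=0$. Thus $Q$ depends on only $n-1$ orthogonal coordinates, and the induction hypothesis provides an antipodal pair in $E(Q)$. This is a contradiction.

So $\Phi$ has no zeros, and Lemma \ref{link} applies. Expanding the determinant along its first two columns gives
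\[
D(X,Y)=\sum_I\epsilon_I\,\langle J_I(x),X\rangle\,\langle J_{I^c}(y),Y\rangle .
\]
Here $I$ runs over the increasing pairs in $\{1,2,3,4\}$, $I^c$ is the complementary pair, and $\epsilon_I$ is the sign of the permutation $(I,I^c)$. In other words $D=\sum_I\epsilon_I\,J_I(x)\otimes J_{I^c}(y)$, and consequently
\[
\sum_I\epsilon_I\,D\big(J_I(x),J_{I^c}(y)\big)=|D|^2 ,
\]
where $|D|$ is the Hilbert--Schmidt norm. By \eqref{div} we may take $X=J_I$ and $Y=J_{I^c}$ in \eqref{zero}. Summing with the signs $\epsilon_I$ yields $\iint k|D|^2=0$. Hence $D\equiv0$.

The map $\Phi/|\Phi|$ is not constant, because $\Phi$ has mean zero. So there are $x$ and $X$ such that $\Phi(x)$ and $d\Phi(X)$ span a plane $\Pi$. Let $\Psi$ be the orthogonal projection of $\Phi$ onto $\Pi^\perp$. The identity $D(X,\cdot)\equiv0$ says that $\Psi\wedge d\Psi\equiv0$. By Proposition \ref{basic} b), $\Psi$ takes its values in a line, so $\Phi$ takes its values in a subspace of dimension three. This contradicts Proposition \ref{three}.
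\end{proof}

For nonpolynomial maps into $\R^4$ one would need the same conclusion for eigenmaps on $\R^{n-1}$. Our argument does not give it even for periodic eigenmaps, since on a torus the closed form $\beta$ need not be exact.

\section{Proof of Theorem \ref{t3}}\label{s7}

The case $n=2$ is contained in Theorem \ref{t1}, so let $n\ge3$. Put
\[
Z_d(\theta)=C_d^{(n-2)/2}(\cos\theta)\big/C_d^{(n-2)/2}(1),
\]
where $C_d^{(n-2)/2}$ is the ultraspherical polynomial. For $d\ge2$ let $\theta_d$ be the first positive critical point of $Z_d$. We use two classical facts. The Szeg\H{o}--Sz\'asz inequality states that $|Z_d(\theta_d)|$ decreases as $d$ increases; see \cite{Sz} and \cite[\S18.14(iii)]{N}. The Mehler--Heine formula states that $Z_d(t/d)\to\Omega(t)$ locally uniformly for $t\in\C$; see \cite[Theorem 8.1.1]{S}.

\begin{lemma}\label{zonal}
We have $\min Z_d\le-c_n$ for all $d\ge1$, and $\min Z_d\to-c_n$ as $d\to\infty$ through even values.
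\end{lemma}

\begin{proof}
With $\lambda=d(d+n-2)$, we have
\[
Z_d''+(n-2)\cot\theta\,Z_d'+\lambda Z_d=0,\qquad\Omega''+\frac{n-2}t\,\Omega'+\Omega=0 .
\]
These equations show that each function is negative at its first positive critical point. They also show that $\lambda Z_d^2+(Z_d')^2$ decreases on $[0,\pi/2]$ and that $\Omega^2+(\Omega')^2$ decreases on $[0,\infty)$. So $\Omega$ attains its minimum at its first positive critical point. The same is true of $Z_d$ for even $d$, by symmetry about $\pi/2$. The real zeros of $\Omega'$ are simple, so the Mehler--Heine formula and Hurwitz's theorem give $Z_d(\theta_d)\to-c_n$. By the Szeg\H{o}--Sz\'asz inequality the convergence is from below. Finally, $\min Z_1=-1$.
\end{proof}

Take $\Phi$ from Proposition \ref{resc}, normalized so that $|\Phi|\le|\Phi(x_0)|=1$. Let $\xi=\Phi(x_0)$ and $\psi=\xi\cdot\Phi$. If $\Sigma=\R^{n-1}$, the mean of $\psi$ over $\{|x-x_0|=t_n\}$ is $-c_n$, by \eqref{mean}. If $\Sigma=\Sp^{n-1}$ and $\Phi$ has degree $d$, the mean of $\psi$ over $\{x\cdot x_0=\cos\theta\}$ is $Z_d(\theta)$, which is at most $-c_n$ for some $\theta$. In both cases $\psi(x)\le-c_n$ at some point $x$. Since $0<|\Phi(x)|\le1$, the direction $\eta=\Phi(x)/|\Phi(x)|$ satisfies $\xi\cdot\eta\le-c_n$. Both $\xi$ and $\eta$ belong to $\D_f$.

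For sharpness, let the components of $P_d$ be homogeneous harmonic polynomials that restrict to an orthonormal basis of the spherical harmonics of degree $d$. By the addition formula, $P_d(x)\cdot P_d(y)$ is a fixed positive multiple of $Z_d(\arccos(x\cdot y))$ for unit vectors $x,y$. So the least inner product of two points of $\D_{P_d}$ is $\min Z_d$. By Lemma \ref{zonal}, this tends to $-c_n$ along even $d$. \qed

\section{Proof of Theorem \ref{t4}}\label{s8}

We identify the target with $\C$ and write $f=u+iv$.

\medskip
\noindent\emph{Necessity.} By Theorem \ref{t1} we may assume that $\pm1\in\D_f$. Suppose that $\D_f$ misses one of the two open half circles, say the upper one. Then for each $\varepsilon>0$ there is $C_\varepsilon$ with
\begin{equation}\label{sub}
v\le\varepsilon|u|+C_\varepsilon .
\end{equation}
It suffices to prove that $v$ is bounded above, for then $v$ is constant and $\D_f=\{1,-1\}$.

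Suppose that it is not. Given $a>0$, choose $\varepsilon>0$ so small that
\[
w=(v-a-C_1-\varepsilon|u|)^+\not\equiv0 .
\]
By \eqref{sub}, $w=0$ where $|u|\le a$. Near a point where $u\ne0$, $w$ is the positive part of a harmonic function. Hence $w$ is subharmonic on $\R^n$. By \eqref{sub} with $\varepsilon/2$, it is bounded and vanishes where $|u|\ge a'$, for some $a'>a$. Repeating the construction with $a'$ in place of $a$ gives a second such function $w'$, and $ww'=0$.

Normalize so that $\sup w=\sup w'=1$. Then $w+w'\le1$. For each $x$, the value $w(x)$ is at most the mean of $w$ over $B(x,R)$, and this mean differs from the mean over $B_R$ by $o(1)$ as $R\to\infty$. So the means of $w$ over $B_R$ tend to $1$, and so do those of $w'$. This is a contradiction.

\medskip
\noindent\emph{Sufficiency.} We may assume that $\xi=1$ and, adding idle variables afterwards, that $n=2$. Write $z=x+iy$. If $E=\{1,-1\}$, take $f=x$. Otherwise choose points $e^{i\theta_j}$, $j\in\mathbb Z$, forming a dense subset of $E\setminus\{1,-1\}$, with $(-1)^j\sin\theta_j>0$; repetitions are allowed. Put $v=e^x\sin y$ and
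\[
A_j=\{j\pi<y<(j+1)\pi,\ |v|\ge1\},\qquad A=\{x\le-1\}\cup\bigcup_jA_j .
\]
The pieces of $A$ are closed and disjoint, and they form a locally finite family. From any $z\notin A$ we can move vertically to a nearest line $y=j\pi$ and then along it to the right. This path avoids $A$, and all its points have modulus at least $|z|-3$. Hence $\C\setminus A$ has no bounded component and, for each closed disc $K$, the bounded components of $\C\setminus(A\cup K)$ have bounded union.

Under these two conditions, Arakelian's theorem \cite{RR} states that every function continuous on $A$ and holomorphic in its interior is a uniform limit on $A$ of entire functions. So there is an entire function $H$ with
\[
|H+iz|\le1\ \text{ on }\{x\le-1\},\qquad|H+ie^z\cot\theta_j|\le1\ \text{ on }A_j .
\]
Let $u=\operatorname{Re}H$ and $f=u+iv$. On $A_j$ we have $|f-(v/\sin\theta_j)e^{i\theta_j}|\le1$, and $v/\sin\theta_j$ is positive and unbounded there. Thus $e^{i\theta_j}\in\D_f$. On $\{x\le-1\}$ we have $|f-y|\le2$, so $\pm1\in\D_f$. As $\D_f$ is closed, $E\subset\D_f$. Finally, $|v|<1$ outside $\bigcup_jA_j$. The whole range of $f$ therefore lies within distance $1$ of the cone over $E$, and $\D_f\subset E$. \qed

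\end{document}
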